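# Small-scale equidistribution of random eigenbases: a one-page proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han's theorem asserts that a random eigenbasis of a compact homogeneous manifold almost surely equidistributes on shrinking balls, provided the multiplicities grow fast enough. We give a one-page proof using the volume of an ellipsoid, Fubini's theorem and Markov's inequality. It covers every case in which the original argument is valid, and it doubles the range of exponents on spheres and tori. The growth hypothesis in the printed statement is too weak: we construct a manifold that satisfies it and on which the conclusion fails almost surely.

## 1. Statements and previous work

Let $M$ be a closed connected Riemannian $n$-manifold that is *homogeneous*, meaning that its isometry group is transitive. Let $\mu$ be its volume measure, normalized to have mass 1. The volume $V(r)=\mu(B(x,r))$ does not depend on $x$. For a unit vector $u\in L^2(\mu)$ put
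$$\mu_u(A)=\int_A|u|^2\,d\mu,\qquad D(u,r)=r^{-n}\sup_{x\in M}\big|\mu_u(B(x,r))-V(r)\big|.$$

A *random eigenbasis* $u_1,u_2,\dots$ consists of independent Haar-distributed orthonormal bases of the complex eigenspaces of $\Delta$, listed by increasing eigenvalue. Write $\Delta u_j=\lambda_j^2u_j$, and let $m_j$ be the multiplicity of $\lambda_j$. Each $u_j$ is uniformly distributed on the unit sphere of its eigenspace. Constants $c,C>0$ depend only on $M$ and may change from line to line.

Han [H, Theorem 4] states that if
$$\liminf_{j\to\infty} \frac{m_j}{\log\lambda_j}>0, \tag{M2}$$
then, for every $0\le\alpha<1/(2n)$,
$$D(u_j,m_j^{-\alpha})\to0\quad\text{almost surely.} \tag{E}$$

We prove the following two results.

**Theorem 1.** *Let $M$ be homogeneous.*

**(a)** *If $u$ is uniform on the unit sphere of an eigenspace of dimension $m$, and $0<r,\varepsilon\le1$, then*
$$\mathbb P\big(D(u,r)>\varepsilon\big)\le C(\varepsilon r)^{-n}\exp(-c\,\varepsilon^2mr^n).$$

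**(b)** *If $r_j\in(0,1]$ and $m_jr_j^n/\log\lambda_j\to\infty$, then $D(u_j,r_j)\to0$ almost surely. In particular:*

- *if $m_j\gtrsim(\log\lambda_j)^2$, then (E) holds in Han's whole range $0\le\alpha<1/(2n)$;*
- *if $m_j\gtrsim\lambda_j^\delta$ for some $\delta>0$, then (E) holds for $0\le\alpha<1/n$.*

**(c)** *Assume only (M2), and let $0\le\alpha<1/n$. Then almost surely $D(u_j,m_j^{-\alpha})\to0$ along a subsequence of density one.*

**Theorem 2.** *There is a homogeneous metric on $S^1\times SO(3)^2\times(S^2)^8$, with injectivity radius greater than 1, for which (M2) holds and (E) fails for every $\alpha\ge0$. In fact, for every deterministic sequence $r_j\in(0,1]$, almost surely $\limsup_j D(u_j,r_j)>0$.*

### Relation to the printed statement

We do not deduce (E) from (M2) alone, because by Theorem 2 that implication is false.

The gap is in [H, §3.1]. The argument there reaches a factor $\exp(-cl^2m^{1-2\beta})$, where $\alpha n<\beta<1/2$ and $l$ is a large constant. It then uses $m^{1-2\beta}\gtrsim\log\lambda$, which does not follow from (M2). Whenever that inequality does hold,
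$$m^{1-\alpha n}/\log\lambda\gtrsim m^{2\beta-\alpha n}\to\infty,$$
so Theorem 1(b) applies. Thus Theorem 1 contains everything the original argument establishes.

Taking $r_j=1$ in Theorem 2 shows that "$\to\infty$" in (b) cannot be weakened to "$\liminf>0$". We do not claim that the exponent 2 in $(\log\lambda)^2$ is optimal.

### Earlier proofs and what is new

At a fixed scale, equidistribution of random spherical harmonics is due to Zelditch [Z] and VanderKam [V]. Maples [Ma] treated general random bases at a fixed scale by exponential moments. He writes the squared coordinates on the sphere as normalized exponential variables and controls the denominator separately.

Han's proof, inspired by Burq and Lebeau [BL], uses Lévy's concentration theorem, a Lipschitz estimate, a comparison of mean and median, a covering lemma and an $L^\infty$ bound. Han and Tacy [HT] extend this method to spectral windows.

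De Courcy-Ireland [C1, C2] treats Gaussian waves on $S^2$ and in spectral windows. He uses a Chernoff bound, special-function or spectral-kernel asymptotics, a grid and an $L^\infty$ bound. In those settings he reaches scales near the wavelength, which are finer than ours.

As in [Ma, C1, C2], we diagonalize a quadratic form and bound an exponential moment. The simplification comes from two elementary classical devices:

- Computing the volume of an ellipsoid in two ways bounds the exponential moment directly on the sphere. No concentration theorem, median or independent model is needed.
- Averaging over the centre of the ball gives uniformity in $x$. No covering, grid or $L^\infty$ bound is needed.

The contributions of this paper are the resulting proof, the weaker growth condition it requires, and Theorem 2. Section 2 contains the whole proof of Theorem 1. Section 3 serves only to show that the printed hypothesis must be changed.

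## 2. Proof of Theorem 1

We use two standard facts. Polar coordinates give
$$V(r)\ge cr^n,\qquad V(r')-V(r)\le C(r'^n-r^n)\qquad(0\le r\le r'\le2). \tag{1}$$
The upper bound in Weyl's law gives
$$\max(j,m_j)\le C\lambda_j^n\qquad(j\ge2). \tag{2}$$

### Step 1. One set

Let $A\subset M$ be a Borel set, and put $p=\mu(A)$ and $Y=\mu_u(A)-p$. We claim that
$$\mathbb P(|Y|>\varepsilon p)\le2e^{-\varepsilon^2mp/4}\qquad(0<\varepsilon\le1). \tag{3}$$

Choose an orthonormal basis $e_1,\dots,e_m$ of the eigenspace that diagonalizes the form $f\mapsto\int_A|f|^2d\mu$, with eigenvalues $t_i\in[0,1]$. The function $\sum|e_i|^2$ does not depend on the choice of orthonormal basis. It is therefore invariant under isometries, hence constant and equal to $m$. Consequently
$$\sum(t_i-p)=0,\qquad\sum(t_i-p)^2\le\sum t_i^2\le mp.$$

For $|s|\le1/2$, consider the positive definite form
$$Q\Big(\sum z_ie_i\Big)=\sum\big(1-s(t_i-p)\big)|z_i|^2.$$
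It satisfies $Q(u)=1-sY$. Divide the volume of the ellipsoid $\{Q\le1\}$ by that of the unit ball of $\mathbb C^m$. In polar coordinates, this ratio is $\mathbb E\,Q(u)^{-m}$. By rescaling the axes, it is also $\prod(1-s(t_i-p))^{-1}$. Since $e^t\le(1-t)^{-1}\le e^{t+t^2}$ for $|t|\le1/2$,
$$\mathbb E\,e^{smY}\le\mathbb E\,(1-sY)^{-m}=\prod_i\frac1{1-s(t_i-p)}\le e^{s^2mp}.$$
Markov's inequality with $s=\pm\varepsilon/2$ gives (3).

### Step 2. All centres

Let $0<\varepsilon\le1/2$ and $r_\pm=(1\pm\varepsilon)r$. Call $y\in M$ *bad* if, for at least one of the two signs,
$$|\mu_u(B(y,r_\pm))-V(r_\pm)|>\varepsilon V(r_\pm).$$
By (1), (3) and Fubini's theorem, the bad set has expected measure at most $4e^{-c\varepsilon^2mr^n}$. By Markov's inequality, its measure is less than $V(\varepsilon r)$, except with probability at most $C(\varepsilon r)^{-n}e^{-c\varepsilon^2mr^n}$.

When its measure is less than $V(\varepsilon r)$, *every* ball $B(x,\varepsilon r)$ contains a point $y$ that is not bad. Then $B(y,r_-)\subset B(x,r)\subset B(y,r_+)$, so
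$$(1-\varepsilon)V(r_-)\le\mu_u(B(x,r))\le(1+\varepsilon)V(r_+).$$
By (1), both bounds are within $C_0\varepsilon r^n$ of $V(r)$, for some constant $C_0\ge2$. Replacing $\varepsilon$ by $\varepsilon/C_0$ proves (a).

### Step 3. All eigenfunctions

For (b), fix $\varepsilon$. For large $j$, the hypothesis and (2) give
$$r_j^{-n}\le m_j\le C\lambda_j^n,\qquad e^{-c\varepsilon^2m_jr_j^n}\le\lambda_j^{-3n}.$$
By (a) and (2), $\mathbb P(D(u_j,r_j)>\varepsilon)=O(\lambda_j^{-2n})=O(j^{-2})$. The Borel–Cantelli lemma, applied for $\varepsilon=1,\frac12,\frac13,\dots$, proves (b). The two special cases follow by taking $r_j=m_j^{-\alpha}$.

For (c), put $\kappa=(1-\alpha n)/3$ and $\mathcal E=\{j:D(u_j,m_j^{-\alpha})>m_j^{-\kappa}\}$. By (a), (M2) and (2),
$$\mathbb P(j\in\mathcal E)\le Cm_j^{n(\kappa+\alpha)}e^{-cm_j^\kappa}=O(m_j^{-2})=O\big((\log j)^{-2}\big).$$
So $\sum_{j\in\mathcal E}1/j$ has finite expectation, and $\mathcal E$ almost surely has density zero. ∎

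### Consequences

**Spheres and tori.** On $S^n$ with $n\ge2$, one has $m_j\gtrsim\lambda_j^{n-1}$. On $\mathbb R^n/\mathbb Z^n$ with $n\ge5$, one has $m_j\gtrsim\lambda_j^{n-2}$. So (b) applies to $r_j=\lambda_j^{-\rho}$ for $0\le\rho<(n-1)/n$ and $0\le\rho<(n-2)/n$, respectively. These ranges are twice those of [H, Corollaries 5 and 6].

**Real eigenbases.** In Step 1 the exponents $-m$ and $-1$ become $-m/2$ and $-1/2$. Only the constants change.

**Finite fundamental group.** If $\pi_1(M)$ is finite, then $m_j\gtrsim\lambda_j$ automatically. So in this case Han's statement holds as printed, and even for $\alpha<1/n$.

To see this, write $M=G/H$ with $G$ a compact connected group of isometries, and let $G'=[G,G]$. The map $M\to G/G'H$ is a bundle over a torus with connected fibres, so it is surjective on $\pi_1$. The torus is therefore a point, and the semisimple group $G'$ is transitive (compare [Mo]).

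The Lie algebra of $G'$ is spanned by finitely many elements $X_\nu$, each equal to $\operatorname{diag}(i,-i)$ in some copy of $\mathfrak{su}(2)$. Each has norm at most $m-1$ in any unitary representation of dimension $m$. As vector fields they span every tangent space, so
$$\lambda_j^2=\|\nabla u_j\|^2\le C\sum_\nu\|X_\nu u_j\|^2\lesssim m_j^2.$$

## 3. Proof of Theorem 2

We build Pell's equation into the spectrum. Its solutions will force enough coincidences among eigenvalues to give (M2). For certain parameters, however, the first nontrivial solution is exponentially large, and this leaves exponentially many small eigenspaces. The use of Pell's equation to obtain exponential growth from quadratic conditions goes back to work on Hilbert's tenth problem [R].

### 3.1. Two facts about Pell's equation

Let $\sigma=1+\sqrt2$ and $\omega=\sigma^2=3+2\sqrt2$. Congruences involving these numbers are taken in $\mathbb Z[\sqrt2]$. Multiplying $x+y\sqrt2$ by $\omega$ acts as
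$$(x,y)\mapsto(3x+4y,\ 2x+3y). \tag{4}$$
This preserves $x^2-2y^2$ and takes pairs of positive odd integers to such pairs.

**Lemma 3.**

(i) *For each integer $a\ne0$ there is an integer $1\le T\le|a|$ with $\omega^{2T}\equiv1\pmod a$.*

(ii) *Let $q\ge3$ be a power of 3. If positive integers $x,y$ satisfy $x^2-2y^2=-1$ and $y^2\equiv1\pmod q$, then either $x=y=1$ or $x\ge3^{q/3-1}$.*

*Proof.* (i) We have $\omega\equiv1\pmod2$. For an odd prime $p$, the binomial theorem and Fermat's little theorem give $\omega^p\equiv3\pm2\sqrt2=\omega^{\pm1}\pmod p$. So $\omega^2$ has order at most $p$ modulo every prime $p$.

If $\gamma\equiv1\pmod{p^i}$ with $i\ge1$, then $\gamma^p\equiv1\pmod{p^{i+1}}$. Hence the order of $\omega^2$ modulo $p^i$ is at most $p^i$. Take $T$ to be the product of these orders over the prime factorization of $|a|$.

(ii) The positive solutions of $x^2-2y^2=-1$ are, classically, $x+y\sqrt2=\sigma\omega^t$ with $t\ge0$. By (4), $x\ge3^t$.

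Since $x^2\equiv y^2\equiv1\pmod q$, each of $x,y$ is $\pm1$ modulo $q$. Thus $\sigma\omega^t$ is congruent to $\pm\sigma$ or $\pm\sigma^{-1}$, and so $\omega^{4t}\equiv1$ or $\omega^{4(t+1)}\equiv1\pmod q$.

Now $\omega^4=577+408\sqrt2$ is congruent to 1 modulo 3 but not modulo 9. Also $(1+3^i\gamma)^3\equiv1+3^{i+1}\gamma\pmod{3^{i+2}}$ for $i\ge1$. It follows that $\omega^4$ has order exactly $q/3$ modulo $q$. Hence $t=0$ or $t\ge q/3-1$. ∎

### 3.2. The manifold and its spectrum

Let
$$M=S^1\times SO(3)\times SO(3)\times S^2\times S^2\times(S^2)^3\times(S^2)^3.$$
The group $G=S^1\times SO(3)^{10}$ acts transitively, by left translations and rotations. Let $\mu$ be the invariant probability measure. On the two copies of $SO(3)$, let $Z_1,Z_2$ be the left-invariant vector fields generating rotation about the third axis.

With the standard Laplacians, the factors decompose as follows. All labels are integers.

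- On $S^1$, the function $e^{ik\tau}$ has eigenvalue $k^2$.
- On the first $SO(3)$, the pair $(\Delta,-iZ_1)$ has joint eigenvalues $(\ell(\ell+1),a)$ with $|a|\le\ell$, each of multiplicity $2\ell+1$ (Peter–Weyl). On the second we use the labels $(h,b)$, with $|b|\le h$.
- On the first $S^2$, the operator $4\Delta$ has eigenvalues $x^2-1$, with $x$ positive and odd, of multiplicity $x$. On the second we use $y$.
- On the first $(S^2)^3$, the eigenvalues of $\Delta/2$ are the sums $v=\sum_{i=1}^3d_i(d_i+1)/2$. By Gauss's theorem on three triangular numbers, every integer $v\ge0$ occurs. Its multiplicity is at least $2\max d_i+1\ge\sqrt v$. On the second $(S^2)^3$ we use $w$.

So $L^2(M)$ is an orthogonal sum of nonzero blocks, one for each label $(k,\ell,a,h,b,x,y,v,w)$. Define operators $L_0,\dots,L_4$ by their eigenvalues on these blocks:
$$
\begin{aligned}
L_0&:\quad k^2+\ell(\ell+1)+h(h+1)+(x^2-1)+(y^2-1)+v+2w,\\
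L_1&:\quad a^2,\\
L_2&:\quad (x^2-1)-2(y^2-1),\\
L_3&:\quad (y^2-1)-ab,\\
L_4&:\quad \ell(\ell+1)+h(h+1)+v+w-3b^2.
\end{aligned}
$$
Each $L_i$ is a real linear combination of the Laplacians of the factors and of $Z_1^2$, $Z_1Z_2$, $Z_2^2$. It is therefore a real, symmetric, $G$-invariant second-order differential operator that kills constants. Moreover, $L_0$ is the Laplacian of a product metric.

Let $L=\sum_{i=0}^4\theta^iL_i$, where $\theta>0$ is small and transcendental. The principal symbol of $L$ is positive definite, so it defines a $G$-invariant metric $g$. By invariance, the normalized volume of $g$ is $\mu$. The difference $L-\Delta_g$ is a real vector field and is symmetric, so it vanishes. Thus $(M,g)$ is homogeneous, with Laplacian $L$.

Since $\theta$ is transcendental, two blocks lie in the same eigenspace exactly when all five integer eigenvalues above agree. We then call their labels *equivalent*. Replacing $L_0$ by $L_0-L_4$, we see that labels are equivalent exactly when they have the same values of
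$$
\begin{gathered}
a^2,\qquad x^2-2y^2,\qquad y^2-ab,\\
S=\ell(\ell+1)+h(h+1)+v+w-3b^2,\qquad J=k^2+x^2+y^2+3b^2+w.
\end{gathered}\tag{5}
$$

Finally, we fix the scale of $g$. On the first $SO(3)$ let $\phi(\gamma)=\langle\gamma\xi,\xi\rangle$, where $\xi=(1,i,0)/\sqrt2$, and regard $\phi$ as a function on $M$. It vanishes when $\gamma=\operatorname{diag}(1,-1,-1)$, so we may fix $o\in M$ with $\phi(o)=0$. Multiply $g$ by a constant so large that the injectivity radius exceeds 1 and
$$|\phi|\le1/2\quad\text{on }B(o,1). \tag{6}$$
This changes neither the eigenspaces nor the validity of (M2).

### 3.3. Condition (M2) holds

Consider an eigenspace of dimension $m$. By the multiplicities listed above, every label occurring in it satisfies
$$\ell,\ h,\ |a|,\ |b|,\ x,\ y\le m,\qquad v,w\le m^2. \tag{7}$$
We claim that also $|k|<e^{100m}$. Since $\lambda^2\le C(k^2+m^2)$, the claim gives $\log\lambda\le100m+C$, and hence (M2).

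Suppose instead that $K=|k|\ge e^{100m}$. Then $m\le K^{0.01}$ and $K\ge e^{100}$. We construct an equivalent label that violates (7).

First we find positive odd integers $x',y'\le K^{0.4}$ and an integer $b'$ with
$$x'^2-2y'^2=x^2-2y^2,\qquad y'^2-ab'=y^2-ab,\qquad K^{0.6}\le|b'|\le K^{0.9}. \tag{8}$$
If $a=0$, take $x'=x$, $y'=y$ and $b'=\lceil K^{0.6}\rceil$.

If $a\ne0$, take $\eta=\omega^{2T}$ from Lemma 3(i), so that $1<\eta<36^m<K^{0.05}$. Starting from $x+y\sqrt2<3m$, multiply by $\eta$ until the result first reaches $K^{0.35}$. This gives
$$K^{0.35}\le x'+y'\sqrt2\le K^{0.4},\qquad y'\equiv y\pmod a.$$
By (4), $x'\le\frac32y'$, so $y'\ge K^{0.35}/3$. The integer $b'=b+(y'^2-y^2)/a$ then satisfies
$$\frac{K^{0.7}}{9m}-2m^2\le|b'|\le K^{0.8}+m,$$
which proves (8).

Next put $R=J-x'^2-y'^2-3b'^2$. Since $K^2\le J\le K^2+6m^2$, the bounds on $x',y',b'$ give $0\le R\le K^2$. Set
$$k'=\lfloor\sqrt R\rfloor,\qquad w'=R-k'^2\in[0,2K],\qquad \ell'=\ell,\qquad a'=a,\qquad h'=|b'|.$$
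These choices preserve $J$. Choose the integer $v'$ so that $S$ is also preserved. Then
$$v'\ge3b'^2-h'(h'+1)-w'-3b^2\ge K^{1.2}-2K-3m^2\ge0.$$
So the primed label is admissible, and by (5) it is equivalent to the original one. But $h'\ge K^{0.6}>m$, contradicting (7). This proves (M2).

### 3.4. Exponentially many small eigenspaces

Let $q$ be a large power of 3, and let $1\le k\le e^{q/3}$. Let $E_{q,k}$ be the eigenspace containing the label with this $k$ and
$$\ell=a=q,\qquad x=y=1,\qquad h=b=v=w=0.$$
By (5), any equivalent label satisfies
$$a'=\pm q,\qquad x'^2-2y'^2=-1,\qquad y'^2-1=a'b',\qquad x'^2\le k^2+2.$$
For large $q$, the last inequality gives $x'<3^{q/3-1}$. Lemma 3(ii) forces $x'=y'=1$, and hence $b'=0$. Since $\ell'\ge|a'|=q$, the value of $S$ forces $\ell'=q$ and $h'=v'=w'=0$. The value of $J$ then gives $k'=\pm k$.

Thus $E_{q,k}$ consists of exactly four blocks, and its dimension is $m=4(2q+1)$. Distinct pairs $(q,k)$ give distinct eigenspaces.

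### 3.5. Equidistribution fails

Let $B=B(o,r)$ with any $0<r\le1$, and let $p=V(r)$. The function $\phi^q$ is the matrix coefficient of the extreme weight vector $\xi^{\otimes q}$ in the irreducible representation of dimension $2q+1$. By Schur orthogonality,
$$f=\sqrt{2q+1}\,e^{ik\tau}\phi^q$$
is a unit vector in $E_{q,k}$. By (6), $\mu_f(B)\le(2q+1)4^{-q}p\le p/2$.

Let $u$ be uniform on the unit sphere of $E_{q,k}$, and diagonalize as in Step 1, with $t_1$ the smallest eigenvalue. Then
$$\mu_u(B)=\sum t_i|z_i|^2,\qquad\sum t_i=mp,\qquad 0\le t_1\le p/2.$$

Put $\delta=1/60$. The variable $|z_1|^2$ has the $\mathrm{Beta}(1,m-1)$ distribution, and $m-1\le9q$. So
$$\mathbb P(|z_1|^2\ge\delta)=(1-\delta)^{m-1}\ge e^{-18\delta q}=e^{-0.3q}.$$
Given $|z_1|^2=s\ge\delta$, every other $|z_i|^2$ has mean $(1-s)/(m-1)$. For large $q$, the conditional mean of $\mu_u(B)$ is therefore at most
$$\frac{sp}2+\frac{(1-s)mp}{m-1}\le\Big(1-\frac\delta2+\frac1{m-1}\Big)p\le\Big(1-\frac\delta6\Big)^2p.$$
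By Markov's inequality, $\mu_u(B)\le(1-\delta/6)p$ with conditional probability at least $\delta/6$. Hence, uniformly in $k$ and $r$,
$$\mathbb P\Big(\mu_u(B(o,r))\le\tfrac{359}{360}V(r)\Big)\ge\tfrac1{360}\,e^{-0.3q}. \tag{9}$$

Apply (9) to the first basis vector $u_j$ of each $E_{q,k}$, with $r=r_j$. These events are independent. Each large power $q$ of 3 contributes $\lfloor e^{q/3}\rfloor$ of them, so the sum of their probabilities diverges. By the second Borel–Cantelli lemma, almost surely infinitely many occur. By (1), $\limsup_jD(u_j,r_j)>0$ almost surely. ∎

## References

[BL] N. Burq and G. Lebeau, *Injections de Sobolev probabilistes et applications*, Ann. Sci. Éc. Norm. Supér. 46 (2013), 917–962.

[C1] M. de Courcy-Ireland, *Small-scale equidistribution for random spherical harmonics*, arXiv:1711.01317.

[C2] M. de Courcy-Ireland, *Shrinking scale equidistribution for monochromatic random waves on compact manifolds*, arXiv:1902.05271.

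[H] X. Han, *Small scale equidistribution of random eigenbases*, Comm. Math. Phys. 349 (2017), 425–440. Statements and numbering refer to arXiv:1511.01195.

[HT] X. Han and M. Tacy, *Equidistribution of random waves on small balls*, arXiv:1611.05983.

[Ma] K. Maples, *Quantum unique ergodicity for random bases of spectral projections*, Math. Res. Lett. 20 (2013), 1115–1124.

[Mo] D. Montgomery, *Simply connected homogeneous spaces*, Proc. Amer. Math. Soc. 1 (1950), 467–469.

[R] J. Robinson, *Existential definability in arithmetic*, Trans. Amer. Math. Soc. 72 (1952), 437–449.

[V] J. M. VanderKam, *$L^\infty$ norms and quantum ergodicity on the sphere*, Internat. Math. Res. Notices (1997), no. 7, 329–347.

[Z] S. Zelditch, *Quantum ergodicity on the sphere*, Comm. Math. Phys. 146 (1992), 61–71.
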